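\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\pair}{\langle}{\rangle}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
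\numberwithin{equation}{section}

\title[Carleson measures of unbounded height]{Carleson Measures of Unbounded Height on Bernstein Spaces on Siegel CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Calzi and Peloso characterized the measures $\mu$ for which a Bernstein space $\Bc^p_K$ on a Siegel CR manifold embeds into $L^q(\mu)$, assuming that $\mu$ is supported within bounded distance of the manifold. We remove this assumption for every convex body $K$ when $q\ge 2p$. The same criterion holds for all $q>p$ if $K$ is a polytope, or if $p\ge2$ and $K$ is planar or positively curved. We show that both occurrences of the constant $2$ are optimal, and we determine the bodies for which the criterion holds whenever $p<q$. On the Heisenberg groups we solve the problem for all exponents.
\end{abstract}
\maketitle

\section{Introduction}

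The classical Bernstein spaces consist of the entire functions of a given exponential type which are $p$-integrable on the real line. Calzi and Peloso~\cite{Bernstein} replaced the line with a quadratic CR manifold, as follows. Let $E$ be a complex vector space of dimension $n\ge0$, let $F$ be a real vector space of dimension $m\ge1$, and let $\Phi\colon E\times E\to F_\C$ be hermitian. Write $\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)$, and call $\rho(\zeta,z)\coloneqq\Im z-\Phi(\zeta)$ the height of $(\zeta,z)\in E\times F_\C$. The manifold $\rho^{-1}(0)$ is parametrized by the group $\Nc\coloneqq E\times F$, with product
\[
(\zeta,x)(\zeta',x')\coloneqq(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')).
\]
It is a Siegel CR manifold if the cone
\[
\Lambda_+\coloneqq\{\lambda\in F'\colon \pair{\lambda,\Phi(\zeta)}>0\text{ for all }\zeta\neq0\}
\]
is not empty. The basic examples are $\R^m$ (when $n=0$) and the Heisenberg groups (when $m=1\le n$).

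Throughout the paper, $K\subseteq\overline{\Lambda_+}$ is a convex body, that is, a compact convex set with non-empty interior. We set
\[
H(h)\coloneqq\max_{\lambda\in K}\,(-\pair{\lambda,h}),\qquad f_h(\zeta,x)\coloneqq f(\zeta,x+i\Phi(\zeta)+ih)\qquad(h\in F).
\]
For $p\in(0,\infty]$, the Bernstein space $\Bc^p_K=\Bc^p_K(\Nc)$ consists of the entire functions $f$ on $E\times F_\C$ such that $\ee^{-H\circ\rho}f$ is bounded and $f_0\in L^p(\Nc)$. Its quasi-norm is $\norm{f_0}_p$. Cf.~\cite{Bernstein} for equivalent definitions.

A positive Radon measure $\mu$ on $E\times F_\C$ is a (compact) $q$-Carleson measure for $\Bc^p_K$ if $\Bc^p_K$ embeds continuously (compactly) into $L^q(\mu)$. The main result of Calzi and Peloso on these measures, \cite[Theorem 3.10]{CP}, assumes that $\rho(\supp\mu)$ is bounded. It says that $\mu$ is then $q$-Carleson if and only if the $\mu$-measure of a unit ball, as a function of the centre, is bounded (if $p\le q$) or belongs to $L^{(p/q)'}$ (if $q<p$). Convexity of $K$ is not needed there. For measures of unbounded height, \cite{CP} gives a necessary condition and a different sufficient one, and a characterization only when $\Nc=\R$ and $p\le q$. As explained in that paper, the general problem contains the Carleson problem for Hardy spaces on tubes over polyhedral cones.

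Here we treat measures of arbitrary height. To each $h\in F$ we attach a box $R_h\subseteq\Nc$, dual to the cap of $K$ on which $\pair{\,\cdot\,,h}$ is within $1$ of its minimum. The same cap defines a `ball' $B(w)$ around each point $w$ of height $h$. We prove (Theorem~\ref{teo:main}) that, for $0<p<q<\infty$, the $q$-Carleson measures for $\Bc^p_K$ are exactly those for which
\begin{equation}\label{eq:test}
\sup_{w\in E\times F_\C}\abs{R_{\rho(w)}}^{-q/p}\int_{B(w)}\ee^{qH\circ\rho}\dd\mu<\infty,
\end{equation}
in each of the following cases:
\begin{itemize}
\item $q\ge2p$, with no assumption on $K$ or $\Nc$;
\item $K$ is a polytope;
\item $p\ge2$, and $K$ is planar or positively curved.
\end{itemize}
These hypotheses are sharp in the following sense (Theorem~\ref{teo:sharp}). For \emph{every} pair with $q<2p$ the criterion fails for some $K$. For every $p<2$ it fails for the disc and some $q>p$, and for every $p$ it fails for a three-dimensional body and some $q>p$. It holds for all $p<q$ if and only if the boxes $R_h$ satisfy an explicit growth condition. When $m=1$ we also treat $q\le p$ (Theorem~\ref{teo:one}), so that the assumption on the support is removed for all exponents on the Heisenberg groups.

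We do not solve the problem in every case. For $m\ge2$ we prove no characterization when $q\le p$. That range is tied to the Carleson problem on the polydisc, for which cf.\ the recent counterexamples in~\cite{LPR}. Nor do we describe the Carleson measures of a general body when $p<q<2p$.

\medskip

For Hardy spaces in one variable, the cases $q=p$, $q>p$ and $q<p$ are treated in~\cite{Carleson}, \cite{Duren} and~\cite{Luecking}, respectively. For Bernstein spaces in one variable, cf.\ also~\cite{HHT}. B\'ekoll\'e, Sehba and Tchoundja~\cite{BST} extended Duren's theorem to tubes over symmetric cones when $p$ is an even integer and $q\ge2p$, and to some smaller $q$ for low-dimensional light cones. Our case $q\ge 2p$ rests on a version of Carleman's inequality~\cite{Carleman} for all $p$, $K$ and $\Nc$ (Proposition~\ref{prop:carleman}). By Plancherel's theorem, its case $n=0$, $p=1$ is a form of the Helson inequality for convex sets, which is due to Bampouras~\cite{Bampouras}. Related weighted Fourier inequalities are studied in~\cite{BP}.

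\medskip

Section~\ref{sec:2} develops the geometry of the boxes and the basic pointwise estimates. Section~\ref{sec:3} contains the main theorem, Section~\ref{sec:4} its optimality, and Section~\ref{sec:5} the case $m=1$.

\section{Bernstein Spaces and Caps of the Spectrum}\label{sec:2}

We fix Lebesgue measures on $E$, $F$ and $F'$ (the unit mass if $E=\{0\}$), and write $\abs{A}$ for the measure of a set $A$. Lebesgue measure on $\Nc$ is left and right invariant. We set $Q\coloneqq 2n+2m$. The constants implicit in $\lesssim$ and $\approx$ may depend on $\Nc$, $K$ and the exponents, but not on points, functions or measures.

We write $(g,h)$, with $g=(\zeta,x)\in\Nc$, for the point $(\zeta,x+i\Phi(\zeta)+ih)$. These coordinates preserve Lebesgue measure. The translations $(g,h)\mapsto(g_0g,h)$ are complex affine maps, so they act isometrically on $\Bc^p_K$. We put
\[
\wt f(g,h)=\wt f_h(g)\coloneqq\ee^{-H(h)}\abs{f_h(g)}.
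\]

\begin{deff}
For $h\in F$, let $\ell_h(\lambda)\coloneqq\pair{\lambda,h}+H(h)$, so that $\min_K\ell_h=0$. Define the cap $K_h\coloneqq\{\lambda\in K\colon\ell_h(\lambda)\le1\}$ and the norms
\[
\abs{\zeta}_h\coloneqq\max_{\lambda\in K_h}\pair{\lambda,\Phi(\zeta)}^{1/2},\qquad
\abs{x}_h\coloneqq\tfrac12\max_{\lambda,\lambda'\in K_h}\pair{\lambda-\lambda',x}
\]
on $E$ and $F$, with closed unit balls $U_h$ and $V_h$. Set
\[
N_h(\zeta,x)\coloneqq\max(\abs{\zeta}_h,\abs{x}_h^{1/2}),\qquad R_h(t)\coloneqq\{N_h\le t\},\qquad R_h\coloneqq R_h(1)=U_h\times V_h,
\]
and $W_h\coloneqq h+\frac18V_h$. The \emph{ball} and the \emph{tent} at $(g,h)$ are
\[
B(g,h)\coloneqq gR_h\times W_h,\qquad T(g,h)\coloneqq gR_h\times\{h'\colon\ell_{h'}\le5\text{ on }K_h\}.
\]
Finally, $\tau$ is the measure $\abs{V_h}^{-1}\dd h$ on $F$.
\end{deff}

By the Cauchy--Schwarz inequality, $\abs{\Im\Phi(\zeta,\zeta')}_h\le\abs{\zeta}_h\abs{\zeta'}_h$. Hence $N_h(g^{-1}g')$ is a distance on $\Nc$. We also have
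\[
\abs{R_h(t)}=t^Q\abs{R_h},\qquad\abs{\Phi(\zeta)}_h\le\tfrac12\abs{\zeta}_h^2,\qquad\abs{h}_h\le\tfrac12.
\]
Since $R_0\subseteq R_h$ and $2h\in V_h$, we see that $\abs{R_h}\to\infty$ as $h\to\infty$.

\begin{lem}\label{lem:caps}
Take $h,h'\in F$ and $\lambda_0\in K$ with $\ell_h(\lambda_0)=0$.
\begin{enumerate}
\item If $\lambda\in K$ and $t=\max(1,\ell_h(\lambda))$, then $\abs{\pair{\lambda-\lambda_0,x}}\le2t\abs{x}_h$ and $\pair{\lambda,\Phi(\zeta)}\le t\abs{\zeta}_h^2$.
\item If $t\ge1$ and $\ell_h\le t$ on $K_{h'}$, then $N_{h'}^2\le tN_h^2$.
\item If $h'\in W_h$, then $\ell_{h'}(\lambda_0)\le\frac14$, $\ell_{h'}\le2$ on $K_h$, and $\frac12N_h^2\le N_{h'}^2\le2N_h^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t\ge 1$, the homothety with centre $\lambda_0$ and ratio $1/t$ maps $K\cap\{\ell_h\le t\}$ into $K_h$. As $\pair{\lambda_0,\Phi(\zeta)}\ge0$, this gives (1) and (2). For (3), write
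\[
\ell_{h'}(\lambda)=\ell_h(\lambda)+\ell_{h'}(\lambda_0)+\pair{\lambda-\lambda_0,h'-h}.
\]
By (1), the last term has modulus at most $\frac14\max(1,\ell_h(\lambda))$ on $K$. Evaluating at a zero of $\ell_{h'}$ in $K$, we get $\ell_{h'}(\lambda_0)\le\frac14$. It follows that $\ell_{h'}\le\frac32$ on $K_h$ and $\ell_h\le\frac43$ on $K_{h'}$. Now apply (2).
\end{proof}

In particular $B(g,h)\subseteq T(g,h)$, and $\tau(h+cV_h)\approx1$ for each fixed $c\in(0,\frac18]$. The same proof, with $\frac18$ replaced by a small number, shows that $K_h$ and $N_h$ depend continuously on $h$.

By John's ellipsoid theorem, there are $\lambda_h\in K_h$ and a basis $(\eta_{h,j})$ of $F'$, which we may take to be Borel in $h$, such that
\[
\lambda_h+\Pi_h\subseteq K_h\subseteq\lambda_h+m^{3/2}\Pi_h,\qquad\Pi_h\coloneqq\textstyle\sum_j[-1,1]\eta_{h,j}.
\]
Since $\lambda_h+\Pi_h\subseteq\overline{\Lambda_+}$, we obtain $\abs{V_h}\abs{K_h}\approx1$ and
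\begin{equation}\label{eq:john}
\sum_j\abs{\pair{\eta_{h,j},x}}\le\abs{x}_h\lesssim\sum_j\abs{\pair{\eta_{h,j},x}},\qquad
\sum_j\abs{\pair{\eta_{h,j},\Phi(\zeta)}}\le\pair{\lambda_h,\Phi(\zeta)}\approx\abs{\zeta}_h^2.
\end{equation}

\begin{deff}
We write $\mathrm{d}\omega(t)\coloneqq\frac{\mathrm{d}t}{\pi(1+t^2)}$ on $\R$, $B'(g,h)\coloneqq gR_h(\frac12)\times(h+\frac1{16}V_h)$, and
\[
P_hu(g)\coloneqq\frac{1}{\abs{R_h}}\int_\Nc\frac{u(gg')}{(1+N_h(g'))^{4Q}}\dd g'.
\]
\end{deff}

By Lemma~\ref{lem:caps}, $w'\in B'(w)$ implies $w\in B(w')$. The operators $P_h$ are self-adjoint on $L^2(\Nc)$ and uniformly bounded on $L^r(\Nc)$ for $1\le r\le\infty$.

\begin{lem}\label{lem:mean}
Take $a>0$. For all $f\in\Bc^\infty_K$ and all $(g,h)$,
\begin{align}
\log\wt f(g,h)&\le\int_\R\log\abs{f_0(g(0,th))}\dd\omega(t),\label{eq:poisson}\\
\wt f(g,h)^a&\lesssim\frac{1}{\abs{R_h}\abs{V_h}}\int_{B'(g,h)}\wt f(w)^a\dd w,\label{eq:mean}\\
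\wt f(g,h)^a&\lesssim P_h(\abs{f_0}^a)(g)\le\abs{R_h}^{-1}\norm{f_0}_a^a.\label{eq:max}
\end{align}
\end{lem}

\begin{proof}
We may assume that $g$ is the identity. The entire function $\xi\mapsto\ee^{i\xi H(h)}f(0,\xi h)$ is bounded on the upper half-plane, and \eqref{eq:poisson} is its Poisson majorization at $\xi=i$.

Consider the complex norm $\norm{z}_h\coloneqq\max_\theta\abs{\Re(\ee^{i\theta}z)}_h$ on $F_\C$. The set
\[
\Delta\coloneqq\{(\zeta,z)\in E\times F_\C\colon\abs{\zeta}_h\le\tfrac18,\ \norm{z-ih}_h\le\tfrac1{32}\}
\]
is balanced about $(0,ih)$, is contained in $B'(g,h)$, and has measure $\approx\abs{R_h}\abs{V_h}$. Take $\lambda_0$ as in Lemma~\ref{lem:caps}. At a point $(\zeta,z)\in\Delta$ of height $h'$,
\[
\abs{\ee^{-i\pair{\lambda_0,z}}f(\zeta,z)}=\ee^{\ell_{h'}(\lambda_0)+\pair{\lambda_0,\Phi(\zeta)}}\,\wt f,
\]
and the exponent lies in $[0,1]$. So \eqref{eq:mean} follows from plurisubharmonicity.

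Since $\log(1+\abs t)$ is $\omega$-integrable, \eqref{eq:poisson} and Jensen's inequality give
\[
\wt f(g',h')^a\lesssim\int_\R\abs{f_0(g'(0,th'))}^a(1+\abs t)^{-2Q-1}\dd t.
\]
If $(g',h')\in B'(g,h)$, then $N_h(g'(0,th'))^2\le1+\abs t$. Inserting this in \eqref{eq:mean}, we get
\[
\wt f(g,h)^a\lesssim\frac1{\abs{R_h}}\int_\R(1+\abs t)^{-2Q-1}\int_{N_h^2\le1+\abs t}\abs{f_0(g'')}^a\dd g''\dd t.
\]
Integration in $t$ yields \eqref{eq:max}.
\end{proof}

By \eqref{eq:max}, Montel's theorem and Fatou's lemma, every bounded sequence in $\Bc^p_K$ has a subsequence which converges locally uniformly to an element of $\Bc^p_K$.

\begin{lem}\label{lem:test}
Fix an integer $L\ge1$. For every $(g,h)$ there is $k_{g,h}\in\Bc^\infty_K$ such that $\wt k_{g,h}\gtrsim1$ on $T(g,h)$ and
\[
\wt k_{g,h}(g',h')\lesssim(1+N_h(g^{-1}g'))^{-L}\qquad\text{for all }(g',h').
\]
\end{lem}

Once $p$ is given, we always take $L\ge4Q$ with $Lp>2Q$. Then $k_{g,h}\in\Bc^p_K$, with quasi-norm $\lesssim\abs{R_h}^{1/p}$.

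\begin{proof}
Again let $g$ be the identity. With $\sinc\xi\coloneqq\xi^{-1}\sin\xi$, put
\[
k(\zeta,z)\coloneqq\ee^{i\pair{\lambda_h,z}}\prod_j\sinc\Big(\frac{\pair{\eta_{h,j},z}}{4L}\Big)^L,
\]
and write $z=x+i\Phi(\zeta)+ih'$. We have $\abs{\sinc\xi}\le2\ee^{\abs{\Im\xi}}/(1+\abs\xi)$, and $-\pair{\lambda_h,h'}+\sum_j\abs{\pair{\eta_{h,j},h'}}\le H(h')$. Hence \eqref{eq:john} gives
\[
\wt k\lesssim\ee^{-\pair{\lambda_h,\Phi(\zeta)}/2}(1+\abs{x}_h)^{-L},
\]
which implies the upper bound. On the tent we have $\abs{h'}_h\le\frac52$, so $\abs{\pair{\eta_{h,j},z}}\le4$ and each $\sinc$ has modulus at least $\frac12$. There we also have
\[
\ee^{-H(h')}\abs{\ee^{i\pair{\lambda_h,z}}}=\ee^{-\ell_{h'}(\lambda_h)-\pair{\lambda_h,\Phi(\zeta)}}\ge\ee^{-6}.\qedhere
\]
\end{proof}

\section{Carleson Measures}\label{sec:3}

In this section and the next, $p,q\in(0,\infty)$ and $s\coloneqq q/p$.

\begin{deff}
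For a positive Radon measure $\mu$ on $E\times F_\C$, we set
\[
\wt\mu\coloneqq\ee^{qH\circ\rho}\mu,\qquad M_\mu(g,h)\coloneqq\frac{\wt\mu(B(g,h))}{\abs{R_h}^{s}}.
\]
We say that \emph{the ball test is valid} for $(K,p,q)$ if every $\mu$ with bounded $M_\mu$ is $q$-Carleson for $\Bc^p_K$. For $a\in\R$, we denote by $\nu_a$ the measure $\abs{R_h}^{a-1}\dd g\dd\tau(h)$.
\end{deff}

Notice that $\norm{f}_{L^q(\mu)}=\norm{\wt f}_{L^q(\wt\mu)}$, and that \eqref{eq:test} means that $M_\mu$ is bounded. If $\rho(\supp\mu)$ is bounded, this amounts to a uniform bound on the measures of unit balls, as in~\cite{CP}.

\begin{teo}\label{teo:main}
Take $0<p<q<\infty$ and a convex body $K\subseteq\overline{\Lambda_+}$. Assume one of the following:
\begin{enumerate}
\item[\textnormal{(a)}] $q\ge2p$;
\item[\textnormal{(b)}] $K$ is a polytope (for example, $m=1$);
\item[\textnormal{(c)}] $p\ge2$, and either $m=2$ or $\partial K$ is of class $C^2$ with positive Gaussian curvature.
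\end{enumerate}
Then a positive Radon measure $\mu$ on $E\times F_\C$ is $q$-Carleson for $\Bc^p_K$ if and only if $M_\mu$ is bounded, and the norm of the embedding is $\approx(\sup M_\mu)^{1/q}$. The embedding is compact if and only if $M_\mu$ vanishes at infinity.
\end{teo}

The proof occupies the rest of this section. We first reduce it to a single inequality. The reduction is standard; cf.~\cite[Theorem 1.1]{BST}.

\begin{prop}\label{prop:reduction}
The ball test is valid for $(K,p,q)$ if and only if
\begin{equation}\label{eq:HL}
\int\wt f^{\,q}\dd\nu_s\lesssim\norm{f_0}_p^q\qquad\text{for all }f\in\Bc^p_K.
\end{equation}
In this case, all the conclusions of Theorem~\ref{teo:main} hold.
\end{prop}

\begin{proof}
If $\wt\mu=\nu_s$, then $M_\mu\approx1$ by Lemma~\ref{lem:caps}. So the validity of the test implies \eqref{eq:HL}.

Conversely, assume \eqref{eq:HL}. By \eqref{eq:mean}, Lemma~\ref{lem:caps} and Tonelli's theorem,
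\[
\int\wt f^{\,q}\dd\wt\mu\lesssim\int\wt f^{\,q}M_\mu\dd\nu_s\lesssim(\sup M_\mu)\norm{f_0}_p^q.
\]
The function $M_\mu$ is locally bounded. If it vanishes at infinity, the middle integral tends to $0$ along every bounded sequence in $\Bc^p_K$ which tends to $0$ locally uniformly. Hence the embedding is compact.

For the necessity, put $u_{g,h}\coloneqq\abs{R_h}^{-1/p}k_{g,h}$. These functions are bounded in $\Bc^p_K$, and
\begin{equation}\label{eq:tent}
M_\mu(g,h)\le\abs{R_h}^{-s}\,\wt\mu(T(g,h))\lesssim\norm{u_{g,h}}_{L^q(\mu)}^q.
\end{equation}
Moreover $u_{g,h}\to0$ pointwise as $(g,h)\to\infty$, since $\abs{R_h}\to\infty$ as $h\to\infty$, while $N_h\approx N_0$ for bounded $h$. If the embedding is compact, it follows that $u_{g,h}\to0$ in $L^q(\mu)$.
\end{proof}

\begin{prop}\label{prop:carleman}
For every $p\in(0,\infty)$ and every $f\in\Bc^p_K$,
\[
\int_F\int_\Nc\wt f(g,h)^{2p}\,\abs{U_h}\dd g\dd h\le2^{-m}\ee^p\norm{f_0}_p^{2p}.
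\]
\end{prop}

The proof trades a point of $E\times F_\C$ for a pair of points of $\Nc$, in the spirit of Drury's argument for the X-ray transform~\cite{Drury}.

\begin{proof}
If $\zeta\in U_h$, then Lemma~\ref{lem:caps}(1) gives
\[
H(h-\Phi(\zeta))-H(h)=\max_{\lambda\in K}\big(\pair{\lambda,\Phi(\zeta)}-\ell_h(\lambda)\big)\le1.
\]
The point $(\zeta,ih)\in E\times F_\C$ has coordinates $((\zeta,0),h-\Phi(\zeta))$. Apply the sub-mean inequality to $\zeta\mapsto\log\abs{f(\zeta,ih)}$ on the balanced set $U_h$, then apply \eqref{eq:poisson}, and translate by $g$. We get
\[
\log\wt f(g,h)\le1+\frac1{\abs{U_h}}\int_{U_h}\int_\R\log\abs{f_0(g(\zeta,t'h-t'\Phi(\zeta)))}\dd\omega(t')\dd\zeta.
\]
Add \eqref{eq:poisson} to this inequality and multiply by $p$. Since $\iint\log\abs{t-t'}\dd\omega(t)\dd\omega(t')=\log2$, Jensen's inequality shows that $\abs{U_h}\wt f(g,h)^{2p}$ is at most
\[
2^{-m}\ee^p\iint_{\R^2}\int_E\abs{f_0(g(0,th))}^p\,\abs{f_0(g(\zeta,t'h-t'\Phi(\zeta)))}^p\,\abs{t-t'}^m\dd\zeta\dd\omega(t)\dd\omega(t').
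\]
Now integrate in $g$ and $h$. For fixed $t\ne t'$, substitute
\[
g_1=g(0,th),\qquad g_2=(\zeta,(t'-t)h-t'\Phi(\zeta)).
\]
The two arguments of $f_0$ become $g_1$ and $g_1g_2$, while $\abs{t-t'}^m\dd g\dd\zeta\dd h=\mathrm{d}g_1\dd g_2$. So the integral in $(g,\zeta,h)$ equals $\norm{f_0}_p^{2p}$.
\end{proof}

To go below $q=2p$, we use the fact that averages over boxes of different shapes interact weakly.

\begin{deff}
Let $\delta(h,h')$ be the least $D\ge1$ such that $D^{-1}N_h\le N_{h'}\le DN_h$. We say that $K$ is \emph{tame} (for $\Nc$) if for every $\eps>0$ there is $C_\eps$ such that
\[
\tau(\{h'\colon\delta(h,h')\le D\})\le C_\eps D^\eps\qquad\text{for all }h\in F,\ D\ge1.
\]
\end{deff}

\begin{lem}\label{lem:polytope}
Every polytope is tame.
\end{lem}

\begin{proof}
Given $h$, choose a vertex $v$ with $\ell_h(v)=0$. For each vertex $v'$, put $\xi_{v'}\coloneqq(v'-v)/(1+\ell_h(v'))$, so that $v+\xi_{v'}\in K_h$. If a convex combination $\lambda=\sum c_{v'}v'$ lies in $K_h$, then $\lambda-v=\sum c_{v'}(1+\ell_h(v'))\xi_{v'}$, and these coefficients have sum at most $2$. Hence $\abs x_h\approx\max_{v'}\abs{\pair{\xi_{v'},x}}$. Choose $v_1,\dots,v_m$ which maximize $\abs{\det(\xi_{v_1},\dots,\xi_{v_m})}$. By Cramer's rule,
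\[
\abs x_h\approx\max_j\frac{\abs{\pair{v_j-v,x}}}{1+t_j},\qquad t_j\coloneqq\pair{v_j-v,h}\ge0.
\]
Split $F$ into finitely many Borel sets on which $(v,v_1,\dots,v_m)$ is constant. On each of them the $t_j$ are linear coordinates, $\mathrm{d}\tau\approx\prod_j\mathrm{d}t_j/(1+t_j)$, and $1+t_j\approx1/\abs{e_j}_h$, where $(e_j)$ is the basis dual to $(v_j-v)$. For fixed $h_0$, the condition $\delta(h_0,h)\le D$ therefore confines $1+t_j$ to an interval whose endpoints have ratio $\lesssim D^4$. So these $h$ form a set of $\tau$-measure $\lesssim(1+\log D)^m$.
\end{proof}

The next lemma is a $TT^*$ argument of the kind used by Tomas~\cite{Tomas}.

\begin{lem}\label{lem:TT}
Let $(G_h)_{h\in F}$ be integral operators on $\Nc$, with jointly measurable kernels dominated by a fixed multiple of those of the $P_h$. Let $\alpha$ be a bounded symmetric Borel function with $\norm{G_hG_{h'}^*}_{2\to2}\lesssim\alpha(h,h')$.
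\begin{enumerate}
\item The kernel of $(\abs{R_h}\abs{R_{h'}})^{1/2}G_hG_{h'}^*$ has modulus $\lesssim\delta(h,h')^{-1/2}$.
\item Take $r\in(2,\infty)$ and a Borel set $X\subseteq F$ such that
\begin{equation}\label{eq:schur}
\sup_{h\in X}\int_X\alpha(h,h')^{2/r}\delta(h,h')^{1/r-1/2}\dd\tau(h')\lesssim1.
\end{equation}
Then $\int_{\Nc\times X}\abs{G_hu(g)}^r\dd\nu_{r/2}(g,h)\lesssim\norm u_2^r$ for all $u\in L^2(\Nc)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The convolution kernel of $P_h$ is at most $\varphi_h(\zeta)\psi_h(x)$, where
\[
\varphi_h\coloneqq\abs{U_h}^{-1}(1+\abs{\,\cdot\,}_h)^{-4n},\qquad\psi_h\coloneqq\abs{V_h}^{-1}(1+\abs{\,\cdot\,}_h)^{-2m}.
\]
Integrating first over $F$, we bound the kernel of $P_hP_{h'}$ by $\norm{\varphi_h*\varphi_{h'}}_\infty\norm{\psi_h*\psi_{h'}}_\infty$, with Euclidean convolutions. By John's theorem and simultaneous diagonalization, there are coordinates on $F$ and numbers $b_j>0$ with $\abs x_h\approx\max_j\abs{x_j}$ and $\abs x_{h'}\approx\max_j\abs{x_j}/b_j$. In these coordinates,
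\[
\psi_h\lesssim\prod_j(1+\abs{x_j})^{-2},\qquad\psi_{h'}\lesssim\prod_jb_j^{-1}(1+\abs{x_j}/b_j)^{-2}.
\]
Hence $(\abs{V_h}\abs{V_{h'}})^{1/2}\norm{\psi_h*\psi_{h'}}_\infty\lesssim\prod_j\min(b_j,1/b_j)^{1/2}$. The same holds on $E$. All the factors are at most $1$, and one of them, on $E$ or on $F$, is $\lesssim\delta(h,h')^{-1/2}$.

(2) Put $Z_h\coloneqq\abs{R_h}^{1/2-1/r}G_h$, and let $\beta(h,h')$ be the integrand in \eqref{eq:schur}. By (1) and the Riesz--Thorin theorem, $\norm{Z_hZ_{h'}^*}_{r'\to r}\lesssim\beta(h,h')$. On $(X,\tau)$, the kernel $\beta$ maps $L^1$ to $L^\infty$ and, by Schur's test, $L^2$ to $L^2$. So it maps $L^{r'}$ to $L^r$. For bounded $v$ with compact support we obtain
\[
\norm[\Big]{\int_XZ_h^*v_h\dd\tau(h)}_2^2\lesssim\iint_{X^2}\beta(h,h')\norm{v_h}_{r'}\norm{v_{h'}}_{r'}\dd\tau(h)\dd\tau(h')\lesssim\Big(\int_X\norm{v_h}_{r'}^{r'}\dd\tau(h)\Big)^{2/r'}.
\]
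This is the dual form of the assertion.
\end{proof}

For curved bodies we also need orthogonality in frequency. This is where the condition $p\ge2$ enters.

\begin{prop}\label{prop:curved}
If $p<q$ and assumption \textnormal{(c)} of Theorem~\ref{teo:main} holds, then so does \eqref{eq:HL}.
\end{prop}

\begin{proof}
\textsc{Step I.} We linearize the problem. Given $h$, write $\lambda=\lambda_h+\sum_jy_j\eta_{h,j}$ and $[y]\coloneqq(1+\abs y^2)^{1/2}$. Then $\ell_h$ is an affine function of $y$ with coefficients bounded by $1$. By Lemma~\ref{lem:caps}(1), $[y]\le C_0(1+\ell_h)$ on $K$, with $C_0$ independent of $h$. Take a smooth function $\chi$ which equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac12,\infty)$, and set
\[
a_h\coloneqq\ee^{-\ell_h}\chi\big(C_0(1+\ell_h)/[y]\big).
\]
As functions of $y$, the $a_h$ form a bounded subset of the Schwartz space. In addition, $a_h=\ee^{-\ell_h}$ near $K$. Let $A_h$ be the Fourier multiplier with symbol $a_h$ in the variable $x\in F$. Its kernel is $\lesssim\abs{V_h}^{-1}(1+\abs x_h)^{-M}$ for every $M$.

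Take $f\in\Bc^p_K$. By the Paley--Wiener--Schwartz theorem, each $f_0(\zeta,\,\cdot\,)$ has spectrum in $K$, so $A_hf_0=\ee^{-H(h)}f_h$. Choose a measurable $\theta_h(g)$ of modulus $1$ with $\theta_hA_hf_0=\wt f_h$, and put $G_hu\coloneqq P_h(\theta_hA_hu)$. These operators satisfy the assumptions of Lemma~\ref{lem:TT}, uniformly in $f$, with
\[
\alpha(h,h')\coloneqq\norm{a_ha_{h'}}_\infty.
\]
Applying \eqref{eq:max} to $(\zeta,z)\mapsto\ee^{-H(h)}f(\zeta,z+ih)$, we get $\wt f_{2h}\lesssim P_h\wt f_h=G_hf_0$. Also $N_{2h}\approx N_h$, by Lemma~\ref{lem:caps}(2). So it suffices to show that $u\mapsto(G_hu)_h$ maps $L^p(\Nc)$ to $L^{ps}(\nu_s)$. It maps $L^\infty$ to $L^\infty$, so by the Riesz--Thorin theorem we only need the case $p=2$.

\textsc{Step II.} Put $X_j\coloneqq\{h\colon2^j\le\abs{V_h}<2^{j+1}\}$. We claim that \eqref{eq:schur} holds on $X_j$ for every $r>2$, uniformly in $j\in\Z$. Fix $h\in X_j$.

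Assume first that $\partial K$ is positively curved, and set $t\coloneqq1+\abs h$. At each boundary point, $K$ lies between two tangent balls of fixed radii. So, for $h'\in X_j$,
\[
1+\abs{h'}\approx t,\qquad\diam K_{h'}\lesssim t^{-1/2},\qquad\abs{V_{h'}}\approx t^{(m+1)/2}.
\]
Let $e,e'$ be the directions of $h,h'$. Since the Gauss map is Lipschitz, $\alpha(h,h')\lesssim(1+t^{1/2}\abs{e-e'})^{-M}$ for every $M$. In polar coordinates, the integral in \eqref{eq:schur} is thus $\lesssim t^{-(m+1)/2}t^mt^{-(m-1)/2}=1$.

Assume now that $m=2$. Use the coordinates $y$ associated with $h$ on $F'$, and the dual coordinates on $F$. Then $\abs{K_{h'}}\approx1$ and $\mathrm{d}\tau(h')\approx\mathrm{d}h'$ on $X_j$. For dyadic $l,t\ge1$, let $Y_{l,t}$ be the set of $h'\in X_j$ such that
\[
l\le1+\diam K_{h'}<2l,\qquad t\le1+\abs{\lambda_{h'}-\lambda_h}/l<2t.
\]
On $Y_{l,t}$ we have $\delta(h,h')\gtrsim l^{1/2}$ and $\alpha(h,h')\lesssim t^{-M}$ for every $M$. It is therefore enough to prove that $\abs{Y_{l,t}}\lesssim t$.

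Take $h'\in Y_{l,t}$. The cap $K_{h'}$ has area $\approx1$ and diameter $\approx l$, so its width is $\gtrsim1/l$ in every direction. Since $\abs{h'}_{h'}\le\frac12$, this gives $\abs{h'}\lesssim l$. The function
\[
H'(x)\coloneqq\max\{\pair{\lambda_h-\lambda,x}\colon\lambda\in K,\ \abs{\lambda-\lambda_h}\le4lt\}
\]
is convex and $4lt$-Lipschitz. Every $\lambda\in K_{h'}$ is admissible in this maximum, and satisfies $\pair{\lambda_h-\lambda,h'}\ge H'(h')-1$. Let $b\coloneqq C/l$, with $C$ a large absolute constant. For one of the two coordinate vectors $e$, there are $\lambda,\lambda'\in K_{h'}$ with $\pair{\lambda'-\lambda,be}\ge4$. Hence
\[
H'(h'+be)+H'(h'-be)-2H'(h')\ge2.
\]
This second difference is non-negative everywhere, and its integral over any line parallel to $e$ is at most $8ltb^2$. Integrating over the lines which meet $\{\abs{h'}\lesssim l\}$, we get $\abs{Y_{l,t}}\lesssim l\cdot ltb^2\lesssim t$.

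\textsc{Step III.} Put $S_ju(g,h)\coloneqq\chi_{X_j}(h)\abs{R_h}^{1/2}G_hu(g)$, and fix $2<r_0<r\coloneqq2s$. By Step II and Lemma~\ref{lem:TT}(2), the $S_j$ are uniformly bounded from $L^2$ to $L^{r_0}(\nu_0)$. So the $S_jS_{j'}^*$ are uniformly bounded from $L^{r_0'}(\nu_0)$ to $L^{r_0}(\nu_0)$. Since $\abs{V_h}\le\delta(h,h')^{2m}\abs{V_{h'}}$, Lemma~\ref{lem:TT}(1) shows that their norms from $L^1(\nu_0)$ to $L^\infty(\nu_0)$ are $\lesssim2^{-\abs{j-j'}/(4m)}$. By interpolation, there is $c>0$ such that
\[
\norm[\Big]{\sum_jS_j^*v}_2^2\lesssim\sum_{j,j'}2^{-c\abs{j-j'}}\norm{\chi_{X_j}v}_{L^{r'}(\nu_0)}\norm{\chi_{X_{j'}}v}_{L^{r'}(\nu_0)}\lesssim\norm v_{L^{r'}(\nu_0)}^2,
\]
where we used $r'\le2$. By duality, $\int\abs{G_hu}^{2s}\dd\nu_s\lesssim\norm u_2^{2s}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
By Proposition~\ref{prop:reduction}, we only have to verify \eqref{eq:HL}. In case (a), observe that $\mathrm{d}\nu_2=\abs{U_h}\dd g\dd h$. By \eqref{eq:max} and Proposition~\ref{prop:carleman},
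\[
\int\wt f^{\,q}\dd\nu_s=\int\big(\abs{R_h}\wt f^{\,p}\big)^{s-2}\wt f^{\,2p}\dd\nu_2\lesssim\norm{f_0}_p^q.
\]
For (b), by Lemma~\ref{lem:polytope} we may assume more generally that $K$ is tame. Then \eqref{eq:schur} holds with $G_h=P_h$, $\alpha=1$, $X=F$ and $r=2s$. Apply Lemma~\ref{lem:TT} to $u=\abs{f_0}^{p/2}$, and use \eqref{eq:max} with $a=p/2$. Case (c) is Proposition~\ref{prop:curved}.
\end{proof}

\section{Optimality of the Assumptions}\label{sec:4}

By \eqref{eq:tent}, every $q$-Carleson measure satisfies
\begin{equation}\label{eq:tenttest}
\sup_{(g,h)}\abs{R_h}^{-q/p}\,\wt\mu(T(g,h))<\infty.
\end{equation}
This is the analogue of Duren's condition, and it implies \eqref{eq:test}. One might hope that it is sufficient for all $K$ and all $p<q$. Part (2) of the next result shows that it is not.

\begin{teo}\label{teo:sharp}
The following hold.
\begin{enumerate}
\item Let $\Nc=\R^m$, $m\ge3$, and $K=\{(\lambda',\lambda_m)\colon\abs{\lambda'}\le\lambda_m\le1\}$. If $q/p<2-2/m$, the ball test is not valid. Hence it is valid for all $\Nc$ and $K$ if and only if $q\ge2p$.
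\item Let $\Nc=\R^m$, $m\ge2$, and let $K$ be the Euclidean unit ball. If $p<q<4p/(p+2)$, there is a measure which satisfies \eqref{eq:tenttest} and is not $q$-Carleson for $\Bc^p_K$.
\item For any $\Nc$ and $K$, the ball test is valid for all $0<p<q<\infty$ if and only if $K$ is tame.
\end{enumerate}
\end{teo}

The range in (2) is non-empty for every $p<2$. Letting $p\to0$, we also see that the factor $2$ in Theorem~\ref{teo:main}(a) cannot be replaced by a smaller absolute constant, even with tents in place of balls.

The proof needs two lemmas. The use of Khintchine's inequality in such problems goes back to Luecking~\cite{Luecking}.

\begin{lem}\label{lem:square}
Assume that $\Bc^p_K$ embeds into $L^q(\mu)$ with norm $C_0$. Take finitely many $f_i\in\Bc^p_K$ and put $\Psi\coloneqq(\sum_i\wt f_i^{\,2})^{1/2}$. Then $\norm\Psi_{L^q(\wt\mu)}\lesssim C_0\norm{\Psi(\,\cdot\,,0)}_p$.
\end{lem}

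\begin{proof}
Let $f\coloneqq\sum_i\pm f_i$, with independent random signs, and $r\coloneqq\max(p,q)$. The inequalities of Khintchine, H\"older and Minkowski give
\[
\norm\Psi_{L^q(\wt\mu)}\lesssim\big(\mathbb E\norm f_{L^q(\mu)}^q\big)^{1/q}\le C_0\big(\mathbb E\norm{f_0}_p^r\big)^{1/r}\le C_0\norm[\big]{(\mathbb E\abs{f_0}^r)^{1/r}}_p\lesssim C_0\norm{\Psi(\,\cdot\,,0)}_p.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:heights}
Assume in addition that $\mathrm{d}\wt\mu=\mathrm{d}g\dd\sigma(h)$. Take $D\ge1$ and $h_0,\dots,h_J\in F$ with $N_{h_0}\le DN_{h_j}$ for all $j$. Then
\[
\sigma(W_{h_1}\cup\dots\cup W_{h_J})\lesssim C_0^qJ^{q/2}\abs{R_{h_0}(D)}^{s-1}.
\]
\end{lem}

\begin{proof}
For $j\ge1$, let $\Gamma_j$ be a maximal subset of $\Omega\coloneqq R_{h_0}(D)$ which is $1$-separated for $N_{h_j}$. Form $\Psi$ from the functions $k_{g,h_j}$, with $g\in\Gamma_j$. Then $\Psi\gtrsim1$ on $\Omega\times\bigcup_{j\ge1}W_{h_j}$. For all $g'\in\Nc$, volume counting gives $\sum_{g\in\Gamma_j}(1+N_{h_j}(g^{-1}g'))^{-L}\lesssim1$. In addition, $N_{h_0}(g')/D\le1+N_{h_j}(g^{-1}g')$ for $g\in\Omega$. Therefore
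\[
\Psi(g',0)^2\lesssim J(1+N_{h_0}(g')/D)^{-L},
\]
so that $\norm{\Psi(\,\cdot\,,0)}_p\lesssim J^{1/2}\abs\Omega^{1/p}$. Now apply Lemma~\ref{lem:square}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:sharp}]
(1) Assume that \eqref{eq:HL} holds with $s\le2$. For $t\ge1$ put $h_0\coloneqq(0,t)$, so that $K_{h_0}=K/t$ and $\abs{R_{h_0}}\approx t^m$. Let
\[
X\coloneqq\{(h',h_m)\colon t\le\abs{h'}\le2t,\ \abs{h'}\le h_m\le\abs{h'}+1\},
\]
so that $\abs X\approx t^{m-1}$. For $h\in X$ we have $H(h)=0$ and $\ell_h\le5$ on $K/t$. Hence $R_{h_0}\times X\subseteq T(0,h_0)$. After a rotation taking $h'$ to the positive first axis, $K_h$ contains the set where
\[
\tfrac14\le\lambda_m\le\tfrac12,\qquad\tfrac1{8t}\le\lambda_1+\lambda_m\le\tfrac1{4t},\qquad\lambda_2^2+\dots+\lambda_{m-1}^2\le\tfrac1{32t}.
\]
So $\abs{V_h}\lesssim t^{m/2}$. Testing \eqref{eq:HL} on $k_{0,h_0}$, we find
\[
t^m\,t^{m-1}\,t^{m(s-2)/2}\lesssim\abs{R_{h_0}}\int_X\abs{V_h}^{s-2}\dd h\lesssim t^{ms}.
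\]
Letting $t\to\infty$ gives $s\ge2-2/m$. The last assertion follows from this and Theorem~\ref{teo:main}(a).

(2) For large $t$, choose $J\approx t^{(m-1)/2}$ points $h_j$ with $\abs{h_j}=t$ such that the sets $K\cap\{\ell_{h_j}\le5\}$ are pairwise disjoint. Then $\abs{R_{h_j}}\approx t^{(m+1)/2}$. Define $\mu_t$ by
\[
\mathrm{d}\wt\mu_t=\mathrm{d}g\dd\sigma(h),
\]
where $\sigma$ puts mass $t^{(m+1)(s-1)/2}$ at each $h_j$. A tent $T(g,h)$ reaches at most one of the heights $h_j$. If it does, then $\abs{R_h}\gtrsim\abs{R_{h_j}}$ by Lemma~\ref{lem:caps}(2). So the $\mu_t$ satisfy \eqref{eq:tenttest} uniformly in $t$.

Apply Lemma~\ref{lem:heights} with $h_0=0$ and $D\approx t^{1/2}$, so that $\abs{R_0(D)}\approx t^m$. The norm $C_0(t)\in(0,\infty]$ of the embedding into $L^q(\mu_t)$ then satisfies
\[
C_0(t)^q\gtrsim J^{2-s-q/2}.
\]
The exponent is positive, because $q<4p/(p+2)$. Choose $t_i$ with $C_0(t_i)^q\ge4^i$, and take $\mu\coloneqq\sum_{i\ge1}2^{-i}\mu_{t_i}$.

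(3) Tameness is sufficient by the proof of Theorem~\ref{teo:main}(b). Conversely, assume that \eqref{eq:HL} holds with $q=1$ and $p=1/s$, for every $s>1$. Fix $h_0$ and $D$. The set $X\coloneqq\{h\colon\delta(h_0,h)\le D\}$ is bounded, since $\abs h_{h_0}\le D^2/2$ on it. Choose a maximal family $h_1,\dots,h_J\in X$ for which the sets $h_j+\frac1{40}V_{h_j}$ are pairwise disjoint. By Lemma~\ref{lem:caps}(3), the $W_{h_j}$ cover $X$, their union has $\tau$-measure $\approx J$, and $\abs{R_h}\gtrsim D^{-Q}\abs{R_{h_0}}$ on this union. Lemma~\ref{lem:heights}, with $\wt\mu=\nu_s$, gives
\[
J\big(D^{-Q}\abs{R_{h_0}}\big)^{s-1}\lesssim J^{1/2}\big(D^Q\abs{R_{h_0}}\big)^{s-1}.
\]
Hence $\tau(X)\lesssim J\lesssim D^{4Q(s-1)}$. Since $s>1$ is arbitrary, $K$ is tame.
\end{proof}

\section{Carleson Measures in Codimension One}\label{sec:5}

We now assume that $F=\R$ and $K=[a,b]$, so that $\Nc$ is the line or a Heisenberg group. The box $R_h$ is then comparable to $\{\abs\zeta\le1,\ \abs x\le1+\abs h\}$, except when $a=0<h$. In that case it is comparable to $\{\abs\zeta^2\le1+h,\ \abs x\le1+h\}$. Theorem~\ref{teo:main} covers $p<q$, and it remains to consider $q\le p$.

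\begin{deff}
Let $[0,h]$ be the segment joining $0$ and $h\in\R$. With $\wt\mu=\ee^{qH\circ\rho}\mu$ as before, we set
\[
c_\mu(g,h)\coloneqq\frac{\wt\mu(gR_h\times[0,h])}{\abs{R_h}},\qquad C_\mu(g)\coloneqq\sup_{h\in\R}c_\mu(g,h).
\]
\end{deff}

\begin{teo}\label{teo:one}
Assume that $m=1$. Take $0<q\le p\le\infty$, with $q<\infty$, and a positive Radon measure $\mu$ on $E\times\C$. Then $\mu$ is $q$-Carleson for $\Bc^p_K$ if and only if:
\begin{enumerate}
\item $c_\mu$ is bounded, when $q=p$;
\item $C_\mu\in L^{p/(p-q)}(\Nc)$, when $q<p<\infty$;
\item $\wt\mu$ is finite, when $p=\infty$.
\end{enumerate}
In case \textnormal{(1)}, the embedding is compact if and only if $c_\mu$ vanishes at infinity. In the other two cases it is always compact.
\end{teo}

The proof adapts the tent space arguments of~\cite{CMS,Luecking} to the boxes $R_h$.

\begin{proof}
\textsc{Step I.} By Lemma~\ref{lem:caps}(2), $R_h(t)\subseteq R_{2h'}(t)\subseteq R_{h'}(\sqrt2\,t)$ whenever $h\in[0,2h']$. Fix $t>0$ and a set $Y$ of points whose heights are bounded and of one sign. Vitali's selection, by decreasing dyadic size of $\abs h$, gives points $(g_i,h_i)\in Y$ such that the sets $g_iR_{h_i}(t)$ are pairwise disjoint, and such that for each $(g,h)\in Y$ there is $i$ with
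\begin{equation}\label{eq:vitali}
h\in[0,2h_i],\qquad gR_h(t)\subseteq g_iR_{h_i}(4t).
\end{equation}
Hence the operators $\mathcal M_tu(g)\coloneqq\sup_h\abs{R_h(t)}^{-1}\int_{gR_h(t)}\abs u$ are of weak type $(1,1)$, uniformly in $t$. It follows that
\[
P^*u\coloneqq\sup_hP_h\abs u\lesssim\sum_{j\ge0}2^{-3Qj}\mathcal M_{2^j}u
\]
is bounded on $L^r(\Nc)$ for $1<r\le\infty$. Notice also that $P_h\abs u(g)\lesssim P^*u(g')$ for $g'\in gR_h$.

\textsc{Step II.} We prove sufficiency for $p<\infty$. Put $r\coloneqq(p/q)'\in(1,\infty]$. For $f\in\Bc^p_K$, let $f^*(g')\coloneqq\sup\{\wt f(g,h)\colon g'\in gR_h\}$. By \eqref{eq:max} with $a=p/2$ and Step I, $\norm{f^*}_p\lesssim\norm{f_0}_p$. By Tonelli's theorem,
\[
\wt\mu(gR_{2h}(4)\times[0,2h])\le\int_{gR_{2h}(5)}c_\mu(g',2h)\dd g'\lesssim\int_{gR_h}P^*C_\mu.
\]
For $\gamma>0$, the set $\{\wt f>\gamma\}$ has bounded heights by \eqref{eq:max}. Apply \eqref{eq:vitali}, with $t=1$, to its parts in $\{h\ge0\}$ and $\{h\le0\}$. The selected boxes lie in $\{f^*>\gamma\}$, so $\wt\mu(\{\wt f>\gamma\})\lesssim\int_{\{f^*>\gamma\}}P^*C_\mu$. Integrating in $\gamma$, we get
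\begin{equation}\label{eq:suff}
\int\wt f^{\,q}\dd\wt\mu\lesssim\int_\Nc(f^*)^qP^*C_\mu\lesssim\norm{C_\mu}_r\norm{f_0}_p^q.
\end{equation}

\textsc{Step III.} We prove necessity for $p<\infty$. Since $gR_h\times[0,h]\subseteq T(g,h)$, the case $q=p$ follows from \eqref{eq:tent}. Let $q<p$, and assume that the embedding has norm at most $1$. By monotone convergence, it suffices to prove that $\norm{C_\mu}_r\lesssim1$ when $\mu$ has compact support. We consider the supremum over $h\ge0$ only, the other sign being identical.

For $j\in\Z$, apply \eqref{eq:vitali} to $\{c_\mu>2^j\}$, with $t=1$. We obtain finitely many points $(g_{j,i},h_{j,i})$, whose boxes are pairwise disjoint. Put
\[
\Omega_j\coloneqq\bigcup_ig_{j,i}R_{h_{j,i}},\qquad\widehat\Omega_j\coloneqq\bigcup_i\big(g_{j,i}R_{h_{j,i}}\times[0,h_{j,i}]\big).
\]
Then $\abs{\{C_\mu>2^j\}}\lesssim\abs{\Omega_j}$ and $\wt\mu(\widehat\Omega_j)\ge2^j\abs{\Omega_j}$. Let $j$ run through a finite set. Put $\Sigma\coloneqq\sum_j2^{jr}\abs{\Omega_j}$ and $b_j\coloneqq2^{j/(p-q)}$, so that $b_j^p=2^jb_j^q=2^{jr}$. Form $\Psi$ from the functions $b_jk_{g_{j,i},h_{j,i}}$. Since $(b_j)$ is geometric,
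\[
\int\Psi^q\dd\wt\mu\gtrsim\int\sup_j b_j^q\chi_{\widehat\Omega_j}\dd\wt\mu\gtrsim\sum_jb_j^q\,\wt\mu(\widehat\Omega_j)\ge\Sigma.
\]
On the other hand, $\norm{\Psi(\,\cdot\,,0)}_p^p\lesssim\Sigma$. For $p\le2$ this follows from $\ell^p\subseteq\ell^2$. For $p>2$ it follows by duality, since for $v\ge0$
\[
\int_\Nc\Psi(\,\cdot\,,0)^2v\lesssim\sum_jb_j^2\int_{\Omega_j}P^*v\lesssim\norm[\Big]{\sum_jb_j^2\chi_{\Omega_j}}_{p/2}\norm v_{(p/2)'}\lesssim\Sigma^{2/p}\norm v_{(p/2)'}.
\]
Lemma~\ref{lem:square} now gives $\Sigma\lesssim\Sigma^{q/p}$. Hence $\Sigma\lesssim1$, and $\norm{C_\mu}_r\lesssim1$.

\textsc{Step IV.} Let $p=\infty$. Sufficiency holds because $\wt f\le\norm{f_0}_\infty$ by \eqref{eq:poisson}. For necessity, take $h\in\R$, a compact set $\Omega\subseteq\Nc$, and a maximal subset $\Gamma$ of $\Omega$ which is $1$-separated for $N_h$. The sums $\sum_{g\in\Gamma}\pm k_{g,h}$ are uniformly bounded in $\Bc^\infty_K$. Khintchine's inequality then bounds $\wt\mu(\Omega\times[0,h])$ independently of $\Omega$ and $h$.

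\textsc{Step V.} It remains to treat compactness. When $q=p$, the vanishing of $c_\mu$ is necessary by the proof of Proposition~\ref{prop:reduction}. For the converse assertions, let $\mu_i$ be the restriction of $\mu$ to the complement of the Euclidean ball of radius $i$ about the origin. The embedding into $L^q(\mu-\mu_i)$ is compact by Montel's theorem. So it suffices to show that the norm of the embedding into $L^q(\mu_i)$ tends to $0$.

This is clear if $p=\infty$. If $q=p$ and $c_\mu$ vanishes at infinity, then $\norm{C_{\mu_i}}_\infty\to0$. If $q<p<\infty$, then $\abs{R_h}^{1-q/p}c_\mu(g,h)$ is bounded by \eqref{eq:tent}. Hence $C_{\mu_i}\to0$ pointwise, and also in $L^r$ by dominated convergence. In the last two cases, \eqref{eq:suff} completes the proof.
\end{proof}

\end{document}
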